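# The Cauchy problem in tensor f(R) gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** I prove that the metric equations of tensor $f(R)$ gravity, whose Lagrangian is the trace of a function of the Ricci tensor, are locally well posed in Sobolev spaces for non-quadratic $f$ on explicit open sets of data. No symmetry is assumed and nothing is added to the action. The hypothesis is an algebraic condition on a $4\times4$ matrix built from the Ricci tensor. Near Einstein metrics and on Robertson–Walker backgrounds it is governed by the sign of $3f'''^2-f''f''''$, and the wrong sign produces a Hadamard instability. For an entire $f$ with the Einstein limit, I obtain an open family of geodesically complete bounces that satisfy the condition at all times. They persist under small inhomogeneous perturbations for any prescribed time.

## 1 Introduction

Stachowiak [1] replaced the Einstein–Hilbert Lagrangian by $\operatorname{tr}f(R)$, with $R$ the Ricci endomorphism. He derived the field equations and found nonsingular solutions of their Robertson–Walker reduction. Whether the full fourth-order equations determine an evolution, and whether a bounce survives the loss of symmetry, remained open.

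Well-posedness is known for quadratic gravity [2, 3]. It is also known for polynomial effective actions once regularising terms such as $R_{ab}\Box^nR^{ab}$ have been added [4]. In both cases all characteristics lie on the light cone. The same is assumed in [5], where such equations are shown to be only weakly hyperbolic in the usual norms of the metric, and curvature-dependent speeds are explicitly left aside. A non-quadratic $f$ belongs to this remaining case, for which I know of no Sobolev well-posedness theorem.

Such a theorem is the main result here. Curvature moves four of the modes off the light cone, and when it separates them suitably, the equations can be made strongly hyperbolic. Sections 2 and 3 prove this for any nondegenerate function of the Ricci tensor. Section 4 verifies the hypothesis at weak curvature under the strict null convergence condition. Section 5 gives the exact cosmological criterion, a converse, and the bouncing solutions.

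## 2 Construction of the reduced equations

The signature is $(-,+,+,+)$, $R_{ab}={R^c}_{acb}$ and $\kappa=8\pi\mathscr G$. Put $F=\operatorname{tr}f(R)$, $P=f'(R)$ and $J_b=\nabla^aP_{ab}$. After commuting derivatives, the metric equations of [1] become

$$
\mathcal E_{ab}:=\Box P_{ab}-2\nabla_{(a}J_{b)}+g_{ab}\nabla^cJ_c+2R_{acbd}P^{cd}-Fg_{ab}-2\kappa T_{ab}=0. \tag{1}
$$

The source is either zero or a perfect fluid with $p=w\rho$, $0<w\le1$ and $\rho>0$.

Until Section 4, $F$ may be any smooth Lorentz-invariant function of the Ricci tensor, with $P^{ab}=\partial F/\partial R_{ab}$. I assume that $R\mapsto P$ has a smooth inverse $r(P)$ on the invariant open set considered. Its derivative $C=\partial r/\partial P$ is self-adjoint for $\langle X,Y\rangle=X^{ab}Y_{ab}$. If $f$ is analytic and $f''\neq0$ on an interval, then $r=\varphi(P)$ with $\varphi=(f')^{-1}$, for spectra near that interval.

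Two earlier ideas enter the construction. The use of $P$ as an independent field goes back to Magnano, Ferraris and Francaviglia, and to Jakubiec and Kijowski, who also considered the Cauchy problem [6]. Separating characteristic cones, and symmetrizing clusters of roots with a definite form, is the method of Kovács and Reall for second-order theories [7]. Their additional cones are a choice of gauge, whereas the present ones are physical and are fixed by the Lagrangian.

With $P$ independent and $F=F(r(P))$, the field equations are $\mathcal E=0$ and $D:=R-r(P)=0$. To find the identity relating them, let

$$
(\mathcal DP)_{ab}=\Box P_{ab}-2\nabla^c\nabla_{(a}P_{b)c}+g_{ab}\nabla^c\nabla^dP_{cd},
$$

so that $\mathcal E=\mathcal DP+RP+PR-Fg-2\kappa T$. Diffeomorphism invariance of $\int P^{ab}R_{ab}\sqrt{-g}\,d^4x$ gives

$$
\nabla^a(\mathcal DP)_{ab}=P^{cd}\nabla_bR_{cd}-2\nabla^a(P_{ac}{R^c}_b).
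$$

Lorentz invariance gives $rP=Pr$ and $\nabla_bF=P^{cd}\nabla_br_{cd}$. Hence, whenever the fluid equations hold,

$$
\nabla^a\mathcal E_{ab}=P^{cd}\nabla_bD_{cd}+\nabla^a(DP-PD)_{ab}. \tag{2}
$$

Fix a smooth torsion-free connection $\bar\Gamma$, and define

$$
V_a=g_{ad}g^{bc}({\Gamma^d}_{bc}-{\bar\Gamma^d}{}_{bc}),\qquad B_b=\nabla^a\big(r_{ab}-\tfrac12g_{ab}\operatorname{tr}r\big).
$$

The condition $V=0$ is the wave gauge, and $B=0$ is the Bianchi identity for $r$. The reduced system consists of $\nabla^aT_{ab}=0$ and

$$
\boxed{\begin{aligned}
&R_{ab}-\nabla_{(a}V_{b)}=r_{ab},\\
&\mathcal E_{ab}+2\big(\nabla_aB_b+\nabla_bB_a-g_{ab}\nabla^cB_c\big)=0.
\end{aligned}} \tag{3}
$$

The first line is a quasilinear wave equation for $g$. To describe the second, introduce for a covector $\xi\ne0$ the injective map

$$
(X_\xi v)_{ab}=\xi_av_b+\xi_bv_a-g_{ab}\,\xi\cdot v .
$$

Its adjoint is $(X_\xi^\dagger p)_b=2\xi^ap_{ab}-\xi_b\operatorname{tr}p$, and $\xi\cdot X_\xi v=\xi^2v$. The principal symbol acting on $P$ is

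$$
\Pi(\xi)=\xi^2+X_\xi L_\xi,\qquad L_\xi p=X_\xi^\dagger Cp-\xi\cdot p .
$$

Now put $Q(\xi)=X_\xi^\dagger CX_\xi$. Since $L_\xi X_\xi=Q-\xi^2$, the determinant formula for a perturbation of rank four gives

$$
\boxed{\Pi X_\xi=X_\xi Q,\qquad \det\Pi(\xi)=(\xi^2)^6\det Q(\xi).} \tag{4}
$$

I identify $Q$ with the symmetric bilinear form $\langle X_\xi v,CX_\xi v'\rangle$.

### 2.1 Definitions and notation

The initial surface is $\Sigma=\mathbb T^3$, with unit normal $n$. The data are its metric $\gamma$, its extrinsic curvature $K$, the values of $P$ and $\nabla_nP$, and the fluid variables. For an integer $s\ge4$, I call them *data of order $s$* if

$$
(\gamma,\ K,\ P,\ \nabla_nP,\ \text{fluid})\in H^{s+2}\times H^{s+1}\times H^{s+1}\times H^s\times H^s .
$$

Every solution induces data satisfying the constraints

$$
n^a\big(D_{ab}-\tfrac12g_{ab}\operatorname{tr}D\big)=0,\qquad B_b=0,\qquad n^a\mathcal E_{ab}=0. \tag{5}
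$$

The last expression contains no second normal derivative of $P$. Its curvature terms are computed from the Gauss–Codazzi equations and $R_{ij}=r_{ij}$. The initial lapse is one and the initial shift is zero, and their time derivatives are chosen so that $V=0$ on $\Sigma$.

Write $\xi=\omega\,dt+k$, with $k$ real and spatial. A real root $\omega$ of $\det Q$ has *definite type* if $\partial_\omega Q$ is positive or negative definite on $\ker Q$. This is the sign characteristic of matrix polynomials [8]. A pointwise state $(g,P)$ is *admissible* if:

1. $dt$ and $\partial_t$ are timelike, and $Q(dt)$ is invertible;
2. for every $k\neq0$, all eight roots of $\det Q$ are real, nonzero and of definite type, and none has $\xi^2=0$.

For initial data this is a condition on the Ricci tensor and the normal. The Weyl tensor is unrestricted.

## 3 The Cauchy problem

The first task is to symmetrize $Q=\omega^2Q_2+\omega Q_1+Q_0$. Take $|k|=1$. The companion matrix $M_Q$ acts on pairs $(v,v')$ and has eigenvectors $(v,\omega v)$. It is self-adjoint for an indefinite form $b$, because

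$$
b=\begin{pmatrix}Q_1&Q_2\\Q_2&0\end{pmatrix},\qquad bM_Q=\begin{pmatrix}-Q_0&0\\0&Q_2\end{pmatrix}.
$$

On an eigenspace, $b$ equals $\partial_\omega Q$. An eigenvector in the range of $M_Q-\omega$ would be $b$-null, so a root of definite type has no Jordan block.

Let $\pi_\pm$ be the spectral projectors onto the roots of positive and negative type. These two sets are disjoint, so the projectors continue smoothly to nearby states and directions. The form $b$ stays definite on their ranges, so the roots stay real and keep their type. By compactness of the sphere $|k|=1$, admissibility is an open condition. Moreover,

$$
S_Q=\pi_+^Tb\,\pi_+-\pi_-^Tb\,\pi_-
$$

is a smooth positive symmetrizer of $M_Q$, even where roots of the same type cross.

Next consider the $20\times20$ companion matrix $M_\Pi$, which exists because $\Pi(dt)$ is invertible. At a null $\xi$, the matrix $L_\xi X_\xi=Q$ is invertible, so $\ker\Pi=\ker L_\xi$ has dimension six. By (4), each of the two null roots is therefore semisimple, of constant multiplicity six, and separated from all other roots.

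For $Y=(v,v')$, set $\ell Y=X_kv+X_{dt}v'$ and $\iota Y=(\ell Y,\ell M_QY)$. The map $\iota$ is smooth in the state and in $k$. It sends an eigenvector $(v,\omega v)$ of $M_Q$ to the nonzero eigenvector $(X_\xi v,\omega X_\xi v)$ of $M_\Pi$. It thus identifies $M_Q$ with the restriction of $M_\Pi$ to the remaining eight-dimensional spectral subspace. Transporting $S_Q$ by $\iota$, and using the Euclidean norm on the two null eigenspaces, gives a smooth positive symmetrizer of $M_\Pi$.

The second equation of (3) also contains second derivatives of $g$. To make them lower order, adjoin the unknown $h=\partial g$ and the differentiated first equation, with $\partial g$ replaced by $h$ in its lower-order terms. Make the same replacement in the equations for $P$ and the fluid. Then $u=(g,h,P)$ satisfies

$$
A^{\mu\nu}(u)\,\partial_\mu\partial_\nu u=N(t,x,u,\partial u,\text{fluid}),
$$

with a block-diagonal symbol whose blocks are $\xi^2$, $\xi^2$ and $\Pi$. The Euler equations form a further symmetric hyperbolic block [9], with coefficients depending on $g$ and sources depending on $h$.

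Pass to the first-order variables $U=(u,\partial_tu,\partial_iu,\text{fluid})$. Besides the companion matrices, this introduces only the eigenvalue zero, carried by $u$ and by the part of $\partial_iu$ transverse to $k$. The companion matrices are invertible, so in the gravitational blocks this eigenvalue is semisimple and has a smooth projector. The whole system therefore has a smooth positive symmetrizer, which I extend to be homogeneous of degree zero in $k$.

The following standard theorem now applies [10]. A smooth first-order quasilinear system on $\mathbb T^3$ with such a symmetrizer has, for data in $H^s$ with $s>5/2$, a unique local solution continuous in $H^s$. The solution continues as long as it is bounded in $C^1$ and remains in a compact subset of the domain of symmetrizability. The energy estimate for differences, together with interpolation, gives Cauchy stability and continuous dependence in $H^{s'}$ for $s'<s$.

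The auxiliary variables keep their meaning. The defect in the definition of $\partial_iu$ has zero time derivative. The fields $h$ and $\partial g$ solve the same semilinear wave system with the same data, so they coincide. Thus (3) is solved.

It remains to recover (1). The first equation of (3) says that $D_{ab}=\nabla_{(a}V_{b)}$. The contracted Bianchi identity and (2) then give

$$
\begin{aligned}
\Box V_b+{R_b}^cV_c&=-2B_b,\\
2(\Box B_b+{R_b}^cB_c)&=-P^{cd}\nabla_bD_{cd}-\nabla^a(DP-PD)_{ab}.
\end{aligned} \tag{6}
$$

Together with the derivative of its first line, this is a linear homogeneous wave system for $(V,\nabla V,B)$ with diagonal principal part.

On $\Sigma$ we have $V=0$. The first constraint in (5) gives $\nabla_nV=0$, hence $D=0$. The second gives $B=0$, and then (6) gives $\nabla_n\nabla_nV=0$. The third, combined with (3) and $n\cdot X_nv=-v$, gives $\nabla_nB=0$. All the data for (6) vanish, so $V$, $B$, $D$ and $\mathcal E$ vanish everywhere. This proves the main result.

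> **Theorem 1.** Let data of order $s\ge4$ satisfy (5) and be admissible at every point. Then (1) has a solution on $[-T,T]\times\mathbb T^3$ for some $T>0$, with $g\in C([-T,T];H^{s+2})$ and $P\in C([-T,T];H^{s+1})$. It is unique in the gauge $V=0$ and depends continuously on the data in the norms of every order $s'<s$. If a smooth solution in this gauge is admissible on a compact time interval, then all sufficiently close constrained data have solutions on that whole interval.

The Ricci tensor is here one derivative smoother than a general second derivative of the metric, so there is no conflict with [5].

## 4 The weak-field regime

For an Einstein metric and $F=\operatorname{tr}f(R)$, one finds $Q(v,v)=2\varphi'[\xi^2v^2+(\xi\cdot v)^2]$. All eight roots are null, and the question is how curvature splits them.

Take $P=\mu\mathbb 1+\varepsilon Z$ with $\varepsilon>0$, and let $\varphi_j$ be the Taylor coefficients of $\varphi$ at $\mu$. Then

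$$
CX=\varphi_1X+\varepsilon\varphi_2(ZX+XZ)+\varepsilon^2\varphi_3(Z^2X+ZXZ+XZ^2)+O(\varepsilon^3).
$$

Near either null root, use $\sigma=\xi^2/\varepsilon$ in place of $\omega$, and let $z$ be the value of $Z(\xi,\xi)$ at that root. Decompose

$$
v=\frac{\alpha}{\varepsilon}\,\xi+\beta\,\frac{n}{\xi\cdot n}+\frac{y}{\sqrt\varepsilon},\qquad y\perp\xi,\ n .
$$

The product of endomorphisms

$$
(X_\xi\xi)(X_\xi v)=\xi^2\big(\xi\otimes v-v\otimes\xi+(\xi\cdot v)\mathbb 1\big)
$$

is proportional to $\xi^2$, so the $\varphi_2$ term drops out of the leading terms containing $\alpha$. Also $\operatorname{tr}(ZX_\xi\xi)^2=4z^2+O(\varepsilon)$, and $(X_\xi y)^2=y^2\,\xi\otimes\xi+\xi^2\,y\otimes y$. It follows that

$$
Q(v,v)=4(\varphi_1\sigma^2+\varphi_3z^2)\alpha^2+8\varphi_1\sigma\alpha\beta+2\varphi_1\beta^2+2(\varphi_1\sigma+\varphi_2z)y^2+O(\sqrt\varepsilon).
$$

The error and its $\sigma$-derivative are uniform for bounded $\sigma$ and $|k|=1$.

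The $(\alpha,\beta)$ block has determinant $8\varphi_1(\varphi_3z^2-\varphi_1\sigma^2)$. The limiting roots are therefore

$$
\sigma=\pm z\sqrt{\varphi_3/\varphi_1},\qquad \sigma=-z\,\varphi_2/\varphi_1\quad\text{(twice)}.
$$

Suppose that $z\ne0$, $\varphi_1\varphi_3>0$, $\varphi_2\neq0$ and $\varphi_2^2\ne\varphi_1\varphi_3$. Then these three values are real, distinct, nonzero and of definite type.

At each of them, the vanishing eigenvalues of the symmetric matrix cross zero with nonzero slopes of one sign. Such crossings persist under $C^1$-small symmetric perturbations, and a change of basis preserves their type. We obtain four admissible roots near each null root, which accounts for all eight. Finally,

$$
\varphi'=\frac1{f''},\qquad \varphi''=-\frac{f'''}{f''^3},\qquad \varphi'''=\frac{3f'''^2-f''f''''}{f''^5}, \tag{7}
$$

which expresses the conditions in terms of $f$.

> **Theorem 2.** Suppose that at $\lambda$ one has $f''f'''\neq0$, $\ 3f'''^2>f''f''''$ and $3f'''^2\neq2f''f''''$. Let $Z(\xi,\xi)\neq0$ for every null $\xi\neq0$. Then $R=\lambda\mathbb 1+\varepsilon Z$ is admissible for all sufficiently small $\varepsilon\neq0$, locally uniformly in $Z$.

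At $\lambda=0$ this covers every cubic Lagrangian $\operatorname{tr}(R+b_2R^2+b_3R^3)$ with $b_2b_3\ne0$.

## 5 FRW dynamics

A Robertson–Walker metric has a temporal Ricci eigenvalue $\lambda_0$ and a triple spatial one $\lambda_1$. Assume that they differ and that $f''\neq0$ on the closed interval between them. Put $\mu_i=f'(\lambda_i)$.

By the divided-difference formula for derivatives of matrix functions [11], $C$ multiplies the $00$, $ij$ and $0i$ orthonormal components respectively by

$$
c_0=\frac1{f''(\lambda_0)},\qquad c_1=\frac1{f''(\lambda_1)},\qquad c=\frac{\lambda_0-\lambda_1}{\mu_0-\mu_1}.
$$

These numbers have a common sign. An overall sign of $Q$ is immaterial, so I take them positive. For $\xi=(\omega,1,0,0)$,

$$
\begin{aligned}
Q(v,v)={}&2(c_1-c\,\omega^2)(v_2^2+v_3^2)+(c_0+c_1)(\omega v_0+v_1)^2\\
&+2c_1(\omega v_0-v_1)^2-2c(\omega v_1+v_0)^2 .
\end{aligned}
$$

With $m=c_0+3c_1$, the form $Q(dt)=\operatorname{diag}(m,-2c,-2c,-2c)$ is invertible. The scalar block is

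$$
\begin{pmatrix}m\omega^2-2c&(c_0-c_1-2c)\omega\\(c_0-c_1-2c)\omega&m-2c\,\omega^2\end{pmatrix},
$$

and its determinant is $-2cm[(\omega^2-1)^2-4\chi\omega^2]$, with $\chi$ as below. The vector and scalar speeds are thus

$$
\boxed{v_V^2=\frac{c_1}{c},\qquad v_\pm=\sqrt{1+\chi}\pm\sqrt\chi,\qquad \chi=\frac{c_1(c_0+c_1-2c)}{c\,(c_0+3c_1)}.} \tag{8}
$$

Note that $1+\chi=(c_0+c_1)(c_1+c)/(cm)$ is positive.

Let $\chi>0$. By reflection symmetry it suffices to consider $\omega>0$. The vector root has negative type, and the scalar roots are simple. Between them the scalar block is positive definite, since its determinant is positive and $m-2c>0$. Hence $v_-$ has positive type and $v_+$ has negative type. The state is therefore admissible unless $v_V=1$ or $v_V=v_-$.

The sign of $\chi$ has a simple meaning. The numbers $c_0$ and $c_1$ are the values of $\varphi'$ at $\mu_0$ and $\mu_1$, and $c$ is its mean between them. By the Hermite–Hadamard inequality, $\chi>0$ if $|\varphi'|$ is strictly convex, and $\chi<0$ if it is strictly concave. By (7), this is decided by the sign of $3f'''^2-f''f''''$. Similarly, $v_V^2$ is the mean of $f''$ between $\lambda_0$ and $\lambda_1$, divided by $f''(\lambda_1)$.

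Gradient instabilities are familiar in other curvature actions [12]. To show that $\chi<0$ gives one here, I must check that the growing modes satisfy the constraints and are not pure gauge.

Linearize (3) about a flat vacuum solution with scale factor $a$ and $\chi(t_0)<0$, taking its connection as $\bar\Gamma$. For a mode $e^{ikx^1}$, the vector $W=(k^2\delta g,\ k\,\partial_t\delta g,\ k\,\delta P,\ \partial_t\delta P)$ obeys

$$
\dot W=\big(ikM(t)+O(1)\big)W,
$$

where $M$ consists of the companion matrices. Two simple eigenvalues of $iM(t_0)$ have real part $\nu=\sqrt{-\chi}/a>0$, and the others have nonpositive real part. Let $\pi$ project onto the two growing eigenvectors, which have $\delta g=0$ and $\delta P=X_\xi v$ with $Qv=0$.

Choose Hermitian norms in which the growth rate of $iM(t_0)$ is $\nu$ on the range of $\pi$ and at most $\nu/4$ on its kernel. Fix $\eta>0$. On a short time interval and for large $k$, the cone $|(1-\pi)W|\le\eta|\pi W|$ is then forward invariant. Inside it, $|\pi W|$ grows at least like $e^{\nu k(t-t_0)/2}$.

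The linearizations of $V=0$ and (5) impose sixteen conditions on $W(t_0)$. Multiplied by $k$, $1$, $1$ and $k^{-1}$ respectively, they converge as $k\to\infty$ to eight conditions on the metric block and eight on the $P$ block.

These limits are independent. In the $P$ block, $n\cdot\mathcal E$ gives the four independent linearized Einstein constraints of flat space for the trace reverse of $\delta P$. Adding $X_nv$ to $\partial_t\delta P$ preserves these four, and it changes $B$ by a nonzero multiple of $Q(n)v$, which is arbitrary. The same argument, with $V$ in place of $B$, applies to the metric block.

The growing eigenvectors satisfy all the limiting conditions, because $Qv=0$ and $\xi\cdot X_\xi v=\xi^2v$. For large $k$ there are consequently exactly constrained data inside the cone. By the linearization of (6), they solve the linearized field equations.

The quantity $\Theta=\delta{P^1}_1-\delta{P^2}_2$ is gauge invariant, since the spatial part of the Lie derivative of the background ${P^a}_b$ is pure trace. On a growing eigenvector, $\Theta$ is proportional to $v_1$. This cannot vanish, for $v_1=0$ would force $m\omega^2=2c$ and make $\omega$ real. The two growing roots are distinct, so $(k\Theta,\dot\Theta)$ controls $|W|$ in the cone if $\eta$ is small. Thus $(k\Theta,\dot\Theta)$ grows exponentially in $k$, while every Sobolev norm of the data is polynomial in $k$.

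> **Theorem 3.** Let $\lambda_0\neq\lambda_1$, with $f''\ne0$ between them.
>
> (a) If $\chi>0$ and $v_V\notin\{1,v_-\}$, the state and all nearby states are admissible. This holds whenever $f'''\neq0$ and $3f'''^2>f''f''''$ on the interval, and $|f''(\lambda_0)|>|f''(\lambda_1)|$.
>
> (b) If $\chi<0$ on a flat vacuum solution, its linearized equations admit no Sobolev estimate with any finite loss of derivatives, in any gauge. The condition $\chi<0$ holds whenever $3f'''^2<f''f''''$ on the interval.

Exponentials have the favourable sign. For a power $(\lambda+\text{const})^N$ with $N\ne0,1$, the sign is that of $(N-2)(2N-3)$, so the range $3/2<N<2$ is ill posed.

### 5.1 Examples of cosmological models

The explicit bounces of [1] cannot be used in Theorem 1, because they lie on poles of the rational Lagrangian. This is noted there for the straight-line trajectories, but it also holds for the invariant parabola. In the variables of [1], $\alpha+6h^2=\frac92\Omega_\Lambda$ says precisely that the spatial eigenvalue $2h^2+\alpha/3$ equals the pole $\frac32\Omega_\Lambda$.

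Consider instead, in units of the curvature scale, the entire function

$$
f(\lambda)=2\lambda+1-e^\lambda-\tfrac12\Lambda=-\tfrac12\Lambda+\lambda+O(\lambda^2),\qquad\Lambda\ge0. \tag{9}
$$

For a flat metric put $q=\dot H$, so that $\lambda_0=3q+3H^2$ and $\lambda_1=q+3H^2$. By Theorem 3(a), every state with $q>0$ is admissible.

With $\psi=\mu_0+\mu_1$, the components $\mathcal E_{nn}$ and $\mathcal E_{nn}+\mathcal E_{11}$ give

$$
\begin{aligned}
&3H\dot\psi=6H^2(\mu_1-\mu_0)+\lambda_0\psi-f(\lambda_0)-3f(\lambda_1)+2\kappa\rho,\\
&\ddot\psi+H(\dot\mu_0-3\dot\mu_1)+4q\mu_0=-2\kappa(1+w)\rho .
\end{aligned}
$$

The first is the modified Friedmann equation of [1]. The second is a regular equation for $\ddot q$, also at $H=0$, and it preserves the first. For (9), the first reads

$$
3He^{3H^2}(3e^{3q}+e^q)\,\dot q=12H^2+4-2\Lambda-2\kappa\rho+e^{3H^2}\big[H^2A_1(q)+A_0(q)-4\big], \tag{10}
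$$

where

$$
A_0=4+3q(e^{3q}+e^q)-e^{3q}-3e^q,\qquad A_1=9e^q-3e^{3q}-18q(e^{3q}+e^q).
$$

Here $A_0(0)=0$ and $A_0'=3q(3e^{3q}+e^q)$, so $A_0\ge6q^2$ for $q\ge0$. On the same range $A_1$ decreases from $6$, and $A_1(1/25)>4$.

At a bounce with density $\rho_0$, equation (10) requires $A_0(q_0)=2(\Lambda+\kappa\rho_0)$. Suppose that

$$
0<\Lambda+\kappa\rho_0<1/250. \tag{11}
$$

There is then a unique positive $q_0$, with $q_0<1/25$ and $A_1(q_0)>4$. For the time-symmetric solution, the order $t^2$ of (10) gives

$$
\tfrac12A_0'(q_0)\,\ddot q(0)=\big(A_1(q_0)+3A_0(q_0)\big)q_0^2+3\kappa(1+w)\rho_0q_0>0 .
$$

Thus $q>q_0$ for small $t>0$.

The value $q_0$ is never reached again. At a first return one would have $H>0$ and $\rho\le\rho_0$. With $\zeta=3H^2$, the right-hand side of (10) would be at least

$$
4\Big[1+\zeta+e^\zeta\Big(\frac\zeta3-1\Big)\Big]\ge\frac{\zeta}{18}\,(24-12\zeta+\zeta^3)>0,
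$$

since the omitted Taylor coefficients are positive. This would make $\dot q>0$ at the return, a contradiction.

After any $t_1>0$, the rate $H$ is bounded below, and (10) gives $\dot q\le\text{const}\,(1+q+H)$. Since $\dot H=q$, there is no blow-up in finite time. The past is treated by time reversal. The scale factor has a positive minimum, so $dt/d\tau$ is bounded along every affinely parametrized causal geodesic, and all of them are complete.

A nearby flat solution also bounces. By continuity it has $q>0$ on $[-t_1,t_1]$, and $q(\pm t_1)$ exceeds its own $q_0$. The same argument therefore applies to it.

To see that inhomogeneous constrained data exist nearby, take a metric $\gamma$ on $\mathbb T^3$ with scalar curvature $R_\gamma$, and set $K=0$, with the fluid at rest and of density $\rho_0$. Let $r$ have the eigenvalue $\lambda_0(x)$ along $n$ and $\lambda_1(x)$ along $\Sigma$. Set $\nabla_nP=0$ except for its mixed components, which are determined by $B_i=0$ because $c\ne0$.

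The constraints that are odd under time reflection then hold identically. The remaining two are

$$
\lambda_0=3\lambda_1-R_\gamma,\qquad \Delta_\gamma\psi+\lambda_0\psi-f(\lambda_0)-3f(\lambda_1)+2\kappa\rho_0=0 .
$$

Since $3f''(\lambda_0)+f''(\lambda_1)\neq0$, both eigenvalues are smooth functions of $\psi$ and $R_\gamma$. At fixed $\gamma$ one has $\delta[f(\lambda_0)+3f(\lambda_1)]=\psi\,\delta\lambda_0$. The linearization in $\psi$ at the homogeneous solution is therefore $\Delta+3q_0$. When this operator is invertible, the implicit function theorem solves the constraints for all $\gamma$ near the flat metric. Applying Theorem 1 with the background connection as $\bar\Gamma$ completes the proof of the following.

> **Theorem 4.** For the Lagrangian (9), under (11), in vacuum or with a fluid:
>
> (a) The time-symmetric flat bounce, and all flat Robertson–Walker solutions near it, are causally geodesically complete and admissible at all times.
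>
> (b) For every $T>0$, all constrained data on $\mathbb T^3$ sufficiently close to those of the bounce have regular developments on $|t|\le T$. These contract everywhere at $t=-T$ and expand everywhere at $t=T$.
>
> (c) If $3q_0$ is not an eigenvalue of $-\Delta$ on the flat torus, every metric sufficiently close to the flat one in $H^{s+3}$ occurs in such data.

The curvature of these homogeneous solutions is finite at every time, but it is unbounded as $|t|\to\infty$, as in the quadratic bounce of Ruzmaikina and Ruzmaikin [13].

## 6 Conclusions

The metric equations of tensor $f(R)$ gravity determine a stable local evolution for a large class of non-quadratic Lagrangians, including cubic and exponential ones. The existence theorem also covers any other nondegenerate function of the Ricci tensor. On flat vacuum cosmologies with $f''\neq0$ between the eigenvalues, the criterion is sharp apart from the borderline cases $\chi=0$, $v_V=1$ and $v_V=v_-$. The nonsingular scenario is realised by an open family of complete solutions of an entire Lagrangian, and the bounce itself requires no symmetry.

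The results have limits. Einstein metrics lie on the boundary of the admissible set and are not covered. The converse concerns the linearized equations, and the inhomogeneous bounces are controlled on arbitrarily long finite intervals rather than for all time.

Well-posedness also does not remove the Ostrogradski ghost. Moreover, (8) gives $v_+v_-=1$, so one scalar mode is superluminal on every admissible cosmological background. Whether evolution can be continued through the set where the cones merge is the natural next question.
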